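\documentclass[10pt]{amsart}
\usepackage{amssymb}
\renewcommand{\k}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\tsr}{\otimes}
\renewcommand{\t}{\tau}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Two-sided twisted tensor products with the Koszul property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Koszul algebra of finite global dimension. Let $B$ be a polynomial ring, a free algebra, or any other graph algebra. We prove over $\C$ that a graded twisted tensor product of $A$ and $B$ is Koszul whenever its twisting map is nearly one-sided, in a sense measured by the induced action of $A$ on $B$. We also show that a twisting rule which is consistent in degree three defines such a product, provided its two-sided part is small and it satisfies an inequality with optimal constant $1/4$. Over $\Qb$, on any curve of consistent rules through the zero rule, the rules that do not give a Koszul twisted tensor product have bounded height. Finally, we answer a question of Conner and Goetz on one-determined twisting maps.
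\end{abstract}
\maketitle

\section{Introduction}

An algebra $C$ is a twisted tensor product of subalgebras $A$ and $B$ if multiplication $A\tsr B\to C$ is bijective. By a theorem of \v{C}ap, Schichl and Van\v{z}ura \cite{Cap}, such a factorization is equivalent to a twisting map $\t:B\tsr A\to A\tsr B$, and one writes $C=A\tsr_\t B$. Suppose $A$ and $B$ are Koszul algebras, generated by $V=A_1$ and $W=B_1$. In degree two, a graded twisting map is described by linear maps
$$\alpha:W\tsr V\to V\tsr V,\qquad \beta:W\tsr V\to V\tsr W,\qquad \gamma:W\tsr V\to W\tsr W.$$
We call any such triple $t=(\alpha,\beta,\gamma)$ a \emph{datum}.

When $\t$ is invertible and preserves the bigrading, $A\tsr_\t B$ is Koszul \cite{JPS,WW}. Conner and Goetz \cite{CG} proved this for all \emph{one-sided} twisting maps, that is, when $\alpha$ or $\gamma$ vanishes. They also treated free factors, and certain two-sided maps that can be made one-sided by passing to an associated graded algebra. In \cite{CG2} they found quadratic twisted tensor products of $\k[x,y]$ and $\k[z]$ that are not Koszul.

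The difficulty with two-sided maps is that the rule $wv\mapsto t(w\tsr v)$ need not terminate. Gr\"obner bases and the more flexible rewriting systems of \cite{GHM} are then unavailable. Even for $\k[x]$ and $\k[y]$, the existence of $\t$ depends on infinitely many inequations, which involve the Catalan numbers \cite[Section 6]{CG}. Drinfeld's deformation principle (\cite{Dr}, \cite[Chapter 6]{PP}) controls a family of algebras one degree at a time, and so leaves countably many unspecified exceptional subvarieties. It does not produce an open set of Koszul algebras, and by itself it says nothing over a countable field. Examples of Roos \cite{Ro} show that the exceptions can really occur in arbitrarily high degree. We therefore ask:
\begin{enumerate}
\item Which two-sided twisting maps give Koszul algebras?
\item When can this, and the existence of the twisting map, be read off from the datum?
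\item How large is the exceptional set?
\end{enumerate}

The paper is organized as follows. Section 2 contains definitions. In Section 3 we reduce the Koszul property, for arbitrary Koszul factors, to the homology of a complex built from the right action of $C$ on $B=C/A_+C$ (Theorem \ref{criterion}).

In Section 4 we make Drinfeld's argument uniform in the degree. A \emph{graph algebra} is a free algebra modulo commutators of some pairs of generators. Fix a basis of $V$, give $B$ its basis of monomials, and use the corresponding $\ell^1$ operator norms. For a twisting map $\t$, let $\lambda_n:B_n\tsr V\to B_{n+1}$ be the induced action and put $\|\lambda\|=\sup_n\|\lambda_n\|$. One-sided maps are those with $\alpha=0$ or $\lambda=0$.

\begin{thm}\label{thmA}
Let $A$ be a Koszul $\C$-algebra of finite global dimension, let $B$ be a graph algebra, and let $b\ge0$. There is $\epsilon>0$ such that $A\tsr_\t B$ is Koszul for every graded twisting map $\t$ with $\|\beta\|\le b$, $\|\lambda\|<\infty$ and $\|\alpha\|\,\|\lambda\|\le\epsilon$.
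\end{thm}

The next theorem does not assume that a twisting map is given. A datum is \emph{consistent} if it satisfies a closed condition in degree three (Definition \ref{data}) that holds for the datum of every twisting map.

\begin{thm}\label{thmB}
Let $A$ and $B$ be as in Theorem \ref{thmA}. There is $\epsilon>0$ with the following property. If $t$ is a consistent datum with $\|\beta\|<1$ and
$$\|\alpha\|\,\|\gamma\|\le\min\left\{\epsilon,\ \tfrac14(1-\|\beta\|)^2\right\},$$
then $t$ extends to a unique graded twisting map $\t$, and $A\tsr_\t B$ is Koszul. The statement becomes false if $\frac14$ is replaced by any larger constant.
\end{thm}

Since $\epsilon$ does not depend on $\beta$, this region reaches the commutative tensor product. Near that point it yields Artin--Schelter regular algebras (Corollary \ref{regular}).

In Section 5 we apply the same estimates at all places of $\Qb$. The result is modeled on Silverman's specialization theorem for abelian varieties \cite{Si}.

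\begin{thm}\label{thmC}
Let $A$ be a Koszul $\Qb$-algebra of finite global dimension and let $B$ be a graph algebra. Let $s\mapsto t(s)$ be an algebraic family of consistent data on an irreducible curve $X$ over $\Qb$, with $t(P)=0$ for some $P\in X$. For all $s\in X(\Qb)$ outside a set of bounded height, $t(s)$ extends to a twisting map whose twisted tensor product is Koszul. In particular, there are only finitely many exceptions of any given degree.
\end{thm}

In Section 6 we prove the optimality claim in Theorem \ref{thmB} and show that the exceptional set in Theorem \ref{thmC} can be infinite. We also give Koszul algebras with a one-determined twisting map that lacks the unique extension property. The existence of such a map for quadratic factors was left open in \cite[Section 4]{CG}.

These results fall short of a classification. We do not know the best values of $\epsilon$, nor whether $B$ can be any Koszul algebra of finite global dimension. We also do not decide whether every consistent datum near the commutative one defines a Koszul algebra.

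\section{Preliminaries}

Throughout, $\k$ is a field, $A=T(V)/\la R_A\ra$ and $B=T(W)/\la R_B\ra$ are finitely generated Koszul $\k$-algebras, and $U=V\oplus W$.

\subsection{Twisting data}
Given a datum $t$, let $R(t)\subseteq U\tsr U$ be spanned by $R_A$, $R_B$ and the elements $w\tsr v-t(w\tsr v)$, where we write $t=\alpha+\beta+\gamma$. Put
$$C(t)=T(U)/\la R(t)\ra,\qquad M(t)=C(t)/VC(t).$$
The multiplication map $A\tsr B\to C(t)$ is bijective in degrees at most two. We say that $t$ is a datum \emph{of} a graded twisting map $\t$, or that $t$ \emph{extends to} $\t$, if $t$ lifts $\t|_{W\tsr V}$. In that case $C(t)$ surjects onto $A\tsr_\t B$.

\begin{defn}\label{data}
A datum $t$ is \emph{consistent} if $\dim C(t)_3\ge\dim(A\tsr B)_3$. It is \emph{Koszul} if $A\tsr B\to C(t)$ is bijective and $C(t)$ is Koszul. The consistent data form a Zariski closed set, denoted $\ZZ$.
\end{defn}

A Koszul datum extends to a twisting map with product $C(t)$. This map is unique, since any other product would be a quotient of $C(t)$ with the same Hilbert series. Rescaling $V$ replaces $(\alpha,\beta,\gamma)$ by $(c\alpha,\beta,c^{-1}\gamma)$ and $\lambda$ by $c^{-1}\lambda$, for $c\in\k^\times$, and preserves both properties in Definition \ref{data}.

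We use two results of \cite{CG}. First, a one-sided twisted tensor product of Koszul algebras is Koszul \cite[Theorem 5.3]{CG}. Second, a map $\beta:W\tsr V\to V\tsr W$ satisfying
\begin{equation}\label{hex}
(1\tsr\beta)(\beta\tsr1)(W\tsr R_A)\subseteq R_A\tsr W,\qquad(\beta\tsr1)(1\tsr\beta)(R_B\tsr V)\subseteq V\tsr R_B
\end{equation}
extends to a twisting map that preserves the bigrading \cite[Lemma 5.7]{CG}.

\subsection{Koszul complexes and graph algebras}
For $R\subseteq U\tsr U$, put $R^{(0)}=\k$, $R^{(1)}=U$ and
$$R^{(j)}=\bigcap_i U^{\tsr i}\tsr R\tsr U^{\tsr j-2-i}.$$
If $L$ is a graded right module over $C=T(U)/\la R\ra$, the inclusions $R^{(j)}\subseteq U\tsr R^{(j-1)}$ make $L\tsr R^{(\bullet)}$ a complex. Its part of \emph{weight} $N$ has terms $L_{N-j}\tsr R^{(j)}$. The algebra $C$ is Koszul if and only if $C\tsr R^{(\bullet)}$ is exact in positive weights, and the same holds for $R^{(\bullet)}\tsr C$ \cite[Chapter 2]{PP}.

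When $\k$ carries an absolute value, a vector space with a chosen basis is given the $\ell^1$ norm. Tensor products get the product basis. The norm of a linear map is then the largest norm of the image of a basis vector. The following is well known (see \cite{CF,Fr}), and we recall the proof in order to obtain the bound.

\begin{lemma}\label{graph}
A graph algebra $B$ is Koszul of finite global dimension. The spaces $R_B^{(q)}$ have bases for which $B\tsr R_B^{(\bullet)}$ has, in positive weights, a contracting homotopy $h_B$ of norm at most $1$.
\end{lemma}

\begin{proof}
The monomials form a basis of $B$ and a cancellative monoid. For each set $c$ of $q$ pairwise commuting generators, let $\omega_c\in R_B^{(q)}$ be the signed sum of their $q!$ tensor products. The elements $u\tsr\omega_c$, with $u$ a monomial, span a subcomplex graded by the monomial $g=u\prod_{y\in c}y$.

The generators that are right factors of $g$ commute pairwise, and the product of any subset of them is a right factor of $g$ \cite{CF}. So for $g\ne1$, the piece of degree $g$ is the augmented chain complex of a nonempty simplex. Coning to a vertex is a contraction of norm at most $1$. Our subcomplex is therefore a finite linear resolution of $\k$, and hence is the whole Koszul complex.
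\end{proof}

\section{A criterion for the Koszul property}

In this section $\k$, $A$ and $B$ are arbitrary. Fix a datum $t$ and write $R$, $C$, $M$ for $R(t)$, $C(t)$, $M(t)$. For $N\ge3$, let $Y_N$ be the complex
$$M_0\tsr R^{(N)}\to M_1\tsr R^{(N-1)}\to\cdots\to M_{N-1}\tsr R^{(1)},$$
with $M_{N-j}\tsr R^{(j)}$ in homological degree $j$. Note that $H_1(Y_N)=M_N$.

\begin{thm}\label{criterion}
The datum $t$ is Koszul if and only if the natural map $B\to M$ is bijective and, for all $N\ge3$,
\begin{equation}\label{cond}
H_j(Y_N)=0\quad(1<j<N),\qquad\dim H_N(Y_N)=\dim R_A^{(N)}.
\end{equation}
\end{thm}

\begin{proof}
If $t$ is Koszul, then $C$ is a free left $A$-module and $M=\k\tsr_AC\cong B$. The complex $M\tsr R^{(\bullet)}$ computes $\Tor^C(M,\k)=\Tor^A(\k,\k)$, which gives \eqref{cond}.

For the converse, we show by induction on $N$ that $(A\tsr B)_N\to C_N$ is bijective and that $C\tsr R^{(\bullet)}$ is exact in weight $N>0$. This is clear for $N\le2$, so let $N\ge3$. Consider the double complex
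$$D_{ij}=R_A^{(i)}\tsr C_{N-i-j}\tsr R^{(j)},\qquad i\ge0,\ j\ge1,$$
whose two differentials use left and right multiplication on $C$. It involves $C$ only in degrees less than $N$, where $C$ agrees with the free left $A$-module $A\tsr B$. Since $A$ is Koszul, the homology in the $i$ direction is $M_{N-j}\tsr R^{(j)}$, placed at $i=0$. So the total complex is quasi-isomorphic to $Y_N$.

Let $X$ be the subcomplex $i=0$. Then $H_1(X)=C_N$ and $H_N(X)=0$. For $1\le i\le N-1$, the inductive hypothesis says that the homology in the $j$ direction is $R_A^{(i)}\tsr C_{N-i}$, placed at $j=1$. Hence the quotient by $X$ is quasi-isomorphic to a complex $Z$ with
$$Z_{i+1}=R_A^{(i)}\tsr(A\tsr B)_{N-i},\qquad1\le i\le N-1.$$
This is the exact complex
$$0\to R_A^{(N)}\to R_A^{(N-1)}\tsr(A\tsr B)_1\to\cdots\to V\tsr(A\tsr B)_{N-1}\to(A_+\tsr B)_N\to0$$
with its two end terms deleted. Thus $H_2(Z)=(A_+\tsr B)_N$, $H_N(Z)=R_A^{(N)}$, and $Z$ has no other homology.

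Now use the long exact sequence
$$\cdots\to H_j(X)\to H_j(Y_N)\to H_j(Z)\to H_{j-1}(X)\to\cdots.$$
The map $H_N(Y_N)\to H_N(Z)$ is injective, so it is bijective by \eqref{cond}. It follows from \eqref{cond} that $H_j(X)=0$ for $2\le j\le N-1$, and that
$$0\to(A_+\tsr B)_N\to C_N\to M_N\to0$$
is exact. So $C\tsr R^{(\bullet)}$ is exact in weight $N$, and $\dim C_N=\dim(A\tsr B)_N$. Finally, $C_N$ is spanned by $VC_{N-1}$ and the image of $B_N$, so $(A\tsr B)_N\to C_N$ is onto.
\end{proof}

\section{Existence of Koszul twisted tensor products}

From now on $A$ has finite global dimension, $B$ is a graph algebra, and $d$ is the sum of their global dimensions. The field $\k$ carries an absolute value, which need not be archimedean or complete. We use the bases of Lemma \ref{graph}, and fix a basis of each $R_A^{(p)}$.

To apply Theorem \ref{criterion} we must control the spaces $R(t)^{(j)}$ and the action of $V$ on $M(t)$. The first task involves only finitely many degrees, and is handled by Drinfeld's argument.

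\begin{lemma}\label{bounded}
Let $t_0=(0,\beta_0,0)\in\ZZ$ and put $K_j=R(t_0)^{(j)}$.
\begin{enumerate}
\item The datum $t_0$ is Koszul. The bigrading gives $K_j=\bigoplus_{p+q=j}K_{q,p}$, and projection to $W^{\tsr q}\tsr V^{\tsr p}$ identifies $K_{q,p}$ with $R_B^{(q)}\tsr R_A^{(p)}$. Under this identification, $M(t_0)\tsr K_\bullet$ is $(B\tsr R_B^{(\bullet)})\tsr R_A^{(\bullet)}$, with differential acting on the first factor only.
\item On a Zariski neighborhood $\Omega$ of $t_0$ in $\ZZ$, there are identifications $R(t)^{(j)}\cong K_j$ for all $j$, equal to the identity at $t_0$, such that the inclusions $\Delta_j(t):K_j\to U\tsr K_{j-1}$ are regular functions of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $A\tsr B\to C(t_0)$ is onto, since letters from $W$ can be moved to the right. By consistency it is bijective in degree three. Rewriting $W\tsr R_A$ and $R_B\tsr V$ therefore gives \eqref{hex}. The two results quoted in Section 2.1 show that $t_0$ is Koszul.

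The projection sends $K_{q,p}$ into $R_B^{(q)}\tsr R_A^{(p)}$. It is injective, because the $V\tsr W$ component of an element of $R(t_0)$ is determined by its $W\tsr V$ component. The Hilbert series of the Koszul algebra $C(t_0)$ is the product of those of $A$ and $B$, so the dimensions agree. Since $V$ acts by zero on $M(t_0)=B$, the differential sees only the component of $\Delta_j(t_0)$ in $W\tsr K_{j-1}$. This proves the last claim.

(2) Let $N\ge3$, and suppose that $C(t)_n$ and $R(t)^{(n)}$ are vector bundles near $t_0$ for $n<N$. Consider the complex of vector bundles
$$C(t)_1\tsr R(t)^{(N-1)}\to\cdots\to C(t)_{N-1}\tsr R(t)^{(1)}.$$
Near $t_0$ no rank is smaller than at $t_0$. If $N=3$, consistency says that the rank of the only map is not larger either. If $N\ge4$, every map is adjacent to an inner term, where the complex is exact at $t_0$, so again no rank is larger. Hence the kernel $R(t)^{(N)}$ on the left and the cokernel $C(t)_N$ on the right are vector bundles near $t_0$. Stop at $N=d+1$, where $K_N=0$, and trivialize.
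\end{proof}

The second task involves all degrees. The next lemma shows that the bound on the action reproduces itself.

\begin{lemma}\label{action}
Suppose $\|t\|\le1$ and $\|\alpha\|<1$. Let $N\ge2$. Assume that $B_n\to M(t)_n$ is bijective for $n<N$, and that the resulting action $B_{N-2}\tsr V\to B_{N-1}$ has norm at most $1$. Then the action $\lambda:B_{N-1}\tsr V\to M(t)_N$ factors as a map $F:B_{N-1}\tsr V\to B_N$ with $\|F\|\le1$, followed by the natural map $\iota:B_N\to M(t)_N$. In particular, $\iota$ is onto.
\end{lemma}

\begin{proof}
Write each basis vector of $B_{N-1}\tsr V$ as $e=uw\tsr v$, with $u$ a monomial and $w$ a generator. In $M(t)$ we have
$$(uw)\cdot v=u\cdot\alpha(w\tsr v)+u\cdot\beta(w\tsr v)+u\cdot\gamma(w\tsr v).$$
Letting the first letter of $\alpha(w\tsr v)$ act on $u$ writes the first term as $\lambda(Ge)$, where $Ge\in B_{N-1}\tsr V$ and $\|Ge\|\le\|\alpha(w\tsr v)\|$. The other two terms add up to $\iota(Ee)$, where $Ee\in B_N$ and $\|Ee\|\le\|\beta(w\tsr v)\|+\|\gamma(w\tsr v)\|$. This defines linear maps with
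$$\lambda=\lambda G+\iota E,\qquad\|G\|<1,\qquad\|Ge\|+\|Ee\|\le1.$$
The operator $1-G$ is injective, hence invertible, and $\lambda=\iota F$ for $F=E(1-G)^{-1}$. Choose a basis vector $e$ with $\|Fe\|=\|F\|$. From $F=FG+E$ we get
$$\|F\|\le\|F\|\,\|Ge\|+1-\|Ge\|,$$
so $\|F\|\le1$. The last claim holds because $M(t)_N=M(t)_{N-1}V+M(t)_{N-1}W$.
\end{proof}

\begin{prop}\label{main}
In the setting of Lemma \ref{bounded}, let $D\ge1$ be an upper bound for the norms $\|\Delta_j(t_0)\|$, and put $\delta=\frac13(3D)^{-d}$. Let $t\in\Omega$ satisfy $\|\Delta_j(t)-\Delta_j(t_0)\|\le\delta$ for all $j$. Assume that either
\begin{enumerate}
\item[(a)] $\|t\|\le1$ and $\|\alpha\|<1$, or
\item[(b)] $t$ is a datum of a twisting map $\t$ with $\|\lambda\|\le1$.
\end{enumerate}
Then $t$ is Koszul.
\end{prop}

\begin{proof}
Write $M=M(t)$. We prove by induction on $N$ that $B_N\to M_N$ is bijective, that the action $B_{N-1}\tsr V\to B_N$ has norm at most $1$, and that \eqref{cond} holds if $N\ge3$. Theorem \ref{criterion} then applies.

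The first two claims follow once we know $\dim M_N=\dim B_N$. In case (a) this is Lemma \ref{action}, the action being zero for $N=1$. In case (b), the module $M$ surjects onto $(A\tsr_\t B)/A_+(A\tsr_\t B)=B$, compatibly with the map $B\to M$. The dimensions agree for $N\le2$, so let $N\ge3$.

By induction, $Y_N(t)$ and $Y_N(t_0)$ have the same terms $B_{N-j}\tsr K_j$. Call their differentials $\partial$ and $\partial^0$. Let $\mu$ and $\mu^0$ be the two actions $B_n\tsr U\to B_{n+1}$, for $n\le N-2$. They agree on $W$, the map $\mu^0$ vanishes on $V$, and $\|\mu\|\le1$. We have
\begin{equation}\label{diff}
\partial-\partial^0=(\mu\tsr1)\bigl(1\tsr(\Delta(t)-\Delta(t_0))\bigr)+\bigl((\mu-\mu^0)\tsr1\bigr)\bigl(1\tsr\Delta(t_0)\bigr).
\end{equation}

Multiply the norm on $K_{q,p}$ by $(3D)^p$. In the new norms, the first term of \eqref{diff} has norm at most $(3D)^d\delta=1/3$. The second term involves only the component of $\Delta(t_0)$ that begins with a letter of $V$. It therefore lowers $p$ by exactly one, and has norm at most $D/(3D)=1/3$. The homotopy $h=h_B\tsr1$ preserves $p$, so it still has norm at most $1$. For $z$ in the image of $\partial^0$ we have $\partial^0hz=z$, whence
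$$\|\partial hz-z\|\le\tfrac23\|z\|.$$
So $\partial h$ is injective on the image of $\partial^0$, and $\rank\partial_j\ge\rank\partial^0_j$ for $2\le j\le N$.

By Lemma \ref{bounded}(1), $Y_N(t_0)$ is exact at its inner terms and has $H_1=B_N$ and $H_N=R_A^{(N)}$. Since $N\ge3$, every differential is adjacent to an inner term. As $\partial^2=0$, all the inequalities between ranks must be equalities. Hence the homology of $Y_N(t)$ has the same dimensions as that of $Y_N(t_0)$. This gives \eqref{cond} and $\dim M_N=\dim B_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose not. Then there are twisting maps with non-Koszul products whose data $t_k$ and actions $\lambda^{(k)}$ satisfy $\|\beta_k\|\le b$ and $\|\alpha_k\|\,\|\lambda^{(k)}\|\to0$. After rescaling $V$, we may assume that $\|\alpha_k\|\to0$ and $\|\lambda^{(k)}\|\to0$.

The map $\gamma_k$ lifts $\lambda_1^{(k)}:W\tsr V\to B_2$. Lifting monomials to words, we may choose it with $\|\gamma_k\|\le\|\lambda^{(k)}\|$. A subsequence of the $t_k$ now converges to some $t_0=(0,\beta_0,0)$, and $t_0\in\ZZ$ because $\ZZ$ is closed. For large $k$ in this subsequence, Proposition \ref{main}(b) shows that $t_k$ is Koszul. This is a contradiction.
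\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that no $\epsilon$ works. Then there are consistent, non-Koszul data $t_k$ with
$$\|\beta_k\|<1,\qquad\|\beta_k\|+2\sqrt{\|\alpha_k\|\,\|\gamma_k\|}\le1,\qquad\|\alpha_k\|\,\|\gamma_k\|\to0.$$
If $\alpha_k$ and $\gamma_k$ are both nonzero, rescale so that their norms are equal. Otherwise rescale so that $\|\alpha_k\|+\|\gamma_k\|\le(1-\|\beta_k\|)/k$. In either case $\|t_k\|\le1$, and $\alpha_k,\gamma_k\to0$. A subsequence converges to some $(0,\beta_0,0)\in\ZZ$, and Proposition \ref{main}(a) gives a contradiction. Optimality of $\frac14$ is shown in Example \ref{plane}.
\end{proof}

\begin{cor}\label{regular}
Let $A$ and $B$ be polynomial rings over $\C$, and let $n=\dim U$. Let $t$ be a consistent datum sufficiently close to the flip $w\tsr v\mapsto v\tsr w$, with $\|\beta\|<1$ and $\|\beta\|+2\sqrt{\|\alpha\|\,\|\gamma\|}\le1$. Then $C(t)$ is a Koszul, Artin--Schelter regular twisted tensor product with Hilbert series $(1-z)^{-n}$.
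\end{cor}

\begin{proof}
The datum is Koszul by Theorem \ref{thmB}. By Lemma \ref{bounded}(2), the quadratic dual of $C(t)$ is a small deformation of an exterior algebra, so it is Frobenius. A Koszul algebra of finite global dimension with Frobenius dual is Gorenstein \cite[Proposition 5.10]{Sm}.
\end{proof}

\section{Twisted tensor products over number fields}

Proposition \ref{main} may be applied with any absolute value on $\Qb$, and its conclusion does not depend on that choice. So an exceptional parameter must stay away from $P$ at every place. This forces its height to be bounded.

Below, $p$ denotes a prime or $\infty$, and $|\cdot|_w$ ranges over the extensions to $\Qb$ of the standard absolute value $|\cdot|_p$ on $\mathbb Q$.

\begin{proof}[Proof of Theorem \ref{thmC}]
We may assume that $X$ is smooth. Apply Lemma \ref{bounded} with $t_0=0$, and discard the finitely many $s$ with $t(s)\notin\Omega$. Let $g_1,\dots,g_r$ be the matrix entries of $t(s)$ and of the maps $\Delta_j(t(s))-\Delta_j(0)$. These are rational functions on $X$ that vanish at $P$.

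We claim that there are numbers $\epsilon_p\in(0,1]$, equal to $1$ for almost all $p$, such that
\begin{equation}\label{local}
\max_i|g_i(s)|_w<\epsilon_p\text{ for some }w\mid p\quad\Longrightarrow\quad t(s)\text{ is Koszul}.
\end{equation}
For each $p$, the norms $\|\Delta_j(0)\|$ are bounded uniformly in $w\mid p$. So Proposition \ref{main}(a) provides some $\epsilon_p>0$.

For almost all primes $p$, the entries of the $\Delta_j(0)$ are integral at every $w\mid p$. Every power $|\cdot|_w^m$ is again an absolute value, and we can take the same $D$, hence the same $\delta$, for all $m\ge1$. If $\max_i|g_i(s)|_w<1$, then the hypotheses of Proposition \ref{main}(a) hold for large $m$. So $\epsilon_p=1$ works for these $p$, and \eqref{local} is proved.

By the Riemann--Roch theorem, the projective model of $X$ has a nonconstant rational function $f$ whose only zero is $P$. Let $e$ be the order of this zero. The local ring at $P$ is the integral closure of $\Qb[f]_{(f)}$ in the function field. Hence each $g_i^e/f$ satisfies a monic equation whose coefficients are rational functions of $f$, regular at $f=0$.

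When $|f(s)|_w$ is small these coefficients are bounded, and therefore $|g_i(s)|_w^e\le L_p|f(s)|_w$ for a constant $L_p$. For almost all $p$ this holds with $L_p=1$ whenever $|f(s)|_w<1$. Indeed, we can write the coefficients as quotients of $w$-integral polynomials whose denominators have unit constant term.

Combining this with \eqref{local}, we get numbers $c_p\in(0,1]$, almost all equal to $1$, such that $t(s)$ is Koszul as soon as $|f(s)|_w<c_p$ for one $w\mid p$. If $t(s)$ is not Koszul, the absolute logarithmic height therefore satisfies
$$h(f(s))=h(1/f(s))\le\sum_p\log(1/c_p).$$
The function $h\circ f$ is a Weil height on $X$ for an ample divisor. The last assertion of the theorem follows from Northcott's theorem, which says that there are finitely many algebraic numbers of bounded height and degree.
\end{proof}

\section{Examples}

\begin{ex}\label{plane}
Let $A=\C[x]$, $B=\C[y]$ and $t(yx)=ax^2+bxy+ay^2$. Every such datum is consistent. Suppose that $t$ extends to a twisting map, and write $y^n\cdot x=\ell_ny^{n+1}$. The relation gives
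\begin{equation}\label{riccati}
\ell_0=0,\qquad\ell_{n+1}(1-a\ell_n)=b\ell_n+a.
\end{equation}
Define
$$\begin{pmatrix}p_n\\q_n\end{pmatrix}=\begin{pmatrix}b&a\\-a&1\end{pmatrix}^n\begin{pmatrix}0\\1\end{pmatrix}.$$
By induction, $q_n\ell_n=p_n$. So if $b+a^2\ne0$ and some $q_n$ is zero, there is no twisting map.

Fix $0\le b<1$ and put $a_0=(1-b)/2$. At $a=a_0$ we have
$$q_n=(1-a_0)^{n-1}(1-a_0+na_0)>0.$$
For $a>a_0$ the matrix has non-real eigenvalues, so some $q_n$ is negative. By continuity, there are values of $a$ arbitrarily close to $a_0$ for which no twisting map exists. Taking $b$ near $1$ makes $a^2$ as small as we like. This shows that $\frac14$ is optimal in Theorem \ref{thmB}.

For $b=0$ and $0<a\le\frac12$, the numbers $\ell_n$ increase to the fixed point $a\sum_kC_ka^{2k}$ of \eqref{riccati}, where the $C_k$ are the Catalan numbers. So the Catalan series found near the polynomials of \cite[Section 6]{CG} is the norm of the induced action, and $\frac14$ is its radius of convergence.

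Finally, take $a=s$ and $b=1-2s$. This line passes through the flip at $s=0$. Here $q_n=(1-s)^{n-1}(1+(n-1)s)$, so every $s=-1/m$ is exceptional. Thus the zero datum cannot be replaced by the flip in Theorem \ref{thmC}.
\end{ex}

\begin{ex}\label{square}
Let $A$ and $B$ be two copies of a nontrivial graph algebra, with generators $x_i$ and $y_i$. Put
$$t_s(y_i\tsr x_j)=s(x_i\tsr x_j+y_i\tsr y_j).$$
Define $S_1=S_2=1$ and $S_n(z)=S_{n-1}(z)-zS_{n-2}(z)$. Suppose $s\neq0$ and no $S_n(s^2)$ is zero. With one generator, \cite[Theorem 6.5]{CG} gives a twisting map of the form $y^m\tsr x^n\mapsto u_{mn}x^{m+n}\tsr1+v_{mn}1\tsr y^{m+n}$. In general, identify $B$ with $A$ and define
$$\t(b\tsr a)=u_{mn}\,ba\tsr1+v_{mn}\,1\tsr ba\qquad(b\in B_m,\ a\in A_n,\ m,n\ge1).$$
The twisting identities for $\t$ reduce to the same scalar identities as in the one-generator case. So $t_s$ is consistent for a Zariski dense set of $s$, and hence for all $s$.

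By Theorems \ref{thmB} and \ref{thmC}, these two-sided products are Koszul for all small $s\in\C$, and for all but finitely many $s$ in any number field.

On the other hand, the argument of Example \ref{plane} applies to $y_1^n\cdot x_1$, with $q_n=S_{n+1}(s^2)$. There is no twisting map when $s=1/(2\cos(k\pi/n))$, where $0<k<n/2$. So the exceptional set in Theorem \ref{thmC} can be infinite.
\end{ex}

A graded twisting map is \emph{one-determined} if no other graded twisting map agrees with it in degree two. For quadratic factors, the \emph{unique extension property} of \cite{CG} is equivalent to the product being quadratic \cite[Corollary 4.4, Proposition 4.5]{CG}. It implies that the map is one-determined. The converse fails even for Koszul factors.

\begin{ex}\label{onedet}
Consider the Koszul monomial algebras
$$A=\C\la x,p\ra/\la px,p^2\ra,\qquad B=\C\la y,q\ra/\la yq,q^2\ra,$$
and the datum
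$$yx\mapsto\tfrac13(x^2+y^2),\qquad qx\mapsto qy,\qquad yp\mapsto xp,\qquad qp\mapsto0.$$
Let $D=\C\la x,y\ra/\la3yx-x^2-y^2\ra$. This is a quantum plane, hence a domain. It has basis $x^iy^j$ by \cite[Theorem 6.5]{CG}.

For $c\in\{0,1\}$, the right module $P(c)=D/(x-cy)D$ is one-dimensional in each degree. The relation shows that it has basis $y^n$, with
$$y^n\cdot x=c_ny^{n+1},\qquad c_0=c,\qquad c_{n+1}=1/(3-c_n).$$
Note that $0<c_n<1$ for $n\ge1$. Symmetrically, the left module $Q(c)=D/D(y-cx)$ has basis $x^n$, with $y\cdot x^n=c_nx^{n+1}$. It follows that $P(c)\tsr_DQ(c')$ is $\C$, in degree zero, except that $P(1)\tsr_DQ(1)=\C\oplus\C x$.

The algebra $C=C(t)$ is obtained from $D$ by adjoining $p$ and $q$ subject to
$$yq=q(x-y)=(y-x)p=px=0\qquad\text{and}\qquad p^2=q^2=qp=0.$$
It is graded by the word in $p$ and $q$ left after deleting $x$ and $y$. After the first four relations are imposed, the factor between two consecutive letters of this word is one of the tensor products just computed. The last three relations kill the components containing $pp$ or $qq$. In a factor between $q$ and $p$ they leave only $\C x$.

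Hence, with $z=qxp\ne0$, we have a decomposition of $D$-bimodules
$$C=C'\oplus\la z\ra,\qquad C'=D\oplus Q(0)\,q\,P(1)\oplus Q(1)\,p\,P(0)\oplus Q(1)\,pq\,P(1).$$
The space $C'$ has basis $x^iy^j$, $x^iqy^j$, $x^ipy^j$, $x^ipqy^j$, so multiplication identifies it with $A\tsr B$. Therefore $C/\la z\ra$ is a twisted tensor product $A\tsr_\t B$. It is not quadratic, so $\t$ does not have the unique extension property.

Any twisting map with the same datum corresponds to a graded ideal $J$ with $C=C'\oplus J$. Such an ideal contains $z+u$ for some $u\in C'_3$. Since $yz=zx=0$, both $yu$ and $ux$ lie in $C'\cap J=0$. Left multiplication by $y$ is injective on $D$, on $Q(1)$, and on the part of $Q(0)$ of positive degree. So $u\in q\,P(1)$. Right multiplication by $x$ is injective on $P(1)$, so $u=0$. Thus $J\supseteq\la z\ra$, and equality follows by comparing dimensions. We conclude that $\t$ is one-determined.
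\end{ex}

\begin{thebibliography}{99}

\bibitem{Cap} A. \v{C}ap, H. Schichl and J. Van\v{z}ura, \emph{On twisted tensor products of algebras}, Comm. Algebra 23 (1995), 4701--4735.

\bibitem{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{CG} A. Conner and P. Goetz, \emph{The Koszul property for graded twisted tensor products}, J. Algebra 513 (2018), 50--90.

\bibitem{CG2} A. Conner and P. Goetz, \emph{Classification, Koszulity and Artin--Schelter regularity of certain graded twisted tensor products}, arXiv:1811.10069.

\bibitem{Dr} V. G. Drinfeld, \emph{On quadratic commutation relations in the quasiclassical case}, Selecta Math. Soviet. 11 (1992), 317--326.

\bibitem{Fr} R. Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. 37 (1975), 29--39.

\bibitem{GHM} Y. Guiraud, E. Hoffbeck and P. Malbos, \emph{Convergent presentations and polygraphic resolutions of associative algebras}, arXiv:1406.0815.

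\bibitem{JPS} P. Jara Mart\'inez, J. L\'opez Pe\~na and D. \c{S}tefan, \emph{Koszul pairs and applications}, J. Noncommut. Geom. 11 (2017), 1289--1350.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Ro} J.-E. Roos, \emph{Commutative non-Koszul algebras having a linear resolution of arbitrarily high order}, C. R. Acad. Sci. Paris S\'er. I Math. 316 (1993), 1123--1128.

\bibitem{Si} J. H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. 342 (1983), 197--211.

\bibitem{Sm} S. P. Smith, \emph{Some finite dimensional algebras related to elliptic curves}, CMS Conf. Proc. 19, Amer. Math. Soc., 1996, 315--348.

\bibitem{WW} C. Walton and S. Witherspoon, \emph{PBW deformations of braided products}, J. Algebra 504 (2018), 536--567.

\end{thebibliography}
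\end{document}
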